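\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
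\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\title{Rough backward SDEs beyond Young drivers:\\ sharp criteria for global well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backward SDEs with an additional deterministic driver are known to be globally well-posed in every dimension if the driver has finite $q$-variation for some $q<2$ and the terminal value $\xi$ is bounded. We determine how far these two hypotheses can be relaxed. For rough paths of any order, with forward or Marcus jumps, we give a condition on the increments of the driver that is necessary and sufficient for global well-posedness of all systems with smooth bounded vector fields and bounded terminal values. It holds for $q=2$ and for almost every path of any semimartingale. It can fail for every $q>2$, and then solutions can explode already in dimension two. For $1<q\le2$ we further replace boundedness of $\xi$ by the Carleman-type condition $\sum_m(1+\|\xi\|_{L^m})^{-2(q-1)}=\infty$. For every rate of moment growth that violates this condition, we construct a scalar equation with two solutions.
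\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the rough backward SDE (\textbf{RBSDE})
\begin{equation}\label{rbsde}
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\dd r-\int_t^TZ_r\dd B_r+\int_t^Tg_r(Y_{r+})\,(\diamond)\dd\bW_r,\qquad t\in[0,T].
\end{equation}
The unknown $Y$ takes values in $\RR^h$, the generator $f$ is Lipschitz, $B$ is a $d$-dimensional Brownian motion, and $\bW$ is a deterministic c\`agl\`ad rough path over $\RR^e$ of finite $q$-variation. As in Becherer and Sun \cite{BS}, the symbol $(\diamond)$ indicates that jumps may be integrated in the forward sense, by one Euler step, or in the Marcus sense, by following an ODE. All our results cover both cases.

The main well-posedness theorem of \cite{BS} gives a unique global solution in every dimension, provided that $q<2$ and $\xi$ is bounded. Rough differential equations with smooth bounded vector fields are globally well-posed for every $q$, and Lipschitz BSDEs are so for every $\xi\in L^2$ \cite{PP90}. One might therefore expect both restrictions to be removable. We show that both can be weakened, that neither can be removed, and where the two boundaries lie.

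\medskip

RBSDEs were introduced by Diehl and Friz \cite{DF}, who solved scalar equations with continuous geometric drivers by transforming them into quadratic BSDEs. Diehl and Zhang \cite{DZ} gave a direct theory for $q<2$. It was extended to space-dependent drivers in \cite{SZZ1,SZZ2}, and to systems with jumps and random vector fields in \cite{BS}. For systems with $q\ge2$, Liang and Tang \cite{LT} need small data, a diagonal structure, or a linear vector field; in the linear case they allow $\xi\in L^2$. Existence for scalar equations with $\xi\in L^2$ is studied in \cite{ES}. Most recently, Friz, Song, Zhang and Zhang \cite{FSZZ} built an intrinsic theory for continuous rough paths of level two. Their result is global for scalar equations. For systems it is conditional on an apriori bound for $\sup_t\|Y_t\|_{L^\infty}$; see also \cite[Remark 3.17]{FHTZ}.

\medskip

Our first result decides when such a bound is available. Let $|\bW_{s,t}|$ be the sum of the absolute values of the non-scalar coordinates of the increment $\bW_{s,t}$. We call a sequence of intervals $[s_n,t_n]$ with $t_1>s_1\ge t_2>s_2\ge\cdots$ a \textbf{cascade} if
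\begin{equation}\label{cascade}
\inf_{n\ge1}\;x_n(x_1+\dots+x_n)>0,\qquad\text{where }x_n:=|\bW_{s_n,t_n}|.
\end{equation}
The model case is $x_n=n^{-1/2}$. Theorems \ref{global} and \ref{explosion} together state that \emph{all systems \eqref{rbsde} with smooth bounded vector fields and bounded terminal values are globally well-posed if and only if $\bW$ has no cascade.} This holds for rough paths of every order. Scalar equations need no condition on the driver, even when it jumps.

On the scale of $q$-variation, the range of well-posedness for systems is thus exactly $q\le2$. The criterion also reaches beyond that scale. It is satisfied by almost every path of any semimartingale, which includes the Brownian noise of the backward doubly SDEs of Pardoux and Peng \cite{PP94} and all L\'evy noises. It fails for fractional Brownian motion with Hurst index below $1/2$.

The reason for \eqref{cascade} is geometric. Suppose that $f=0$. Going backward in time, the set of attainable values of $Y$ is moved by the rough flow and convexified by conditional expectation. An oscillation of size $x$ of the driver puts ripples of height $x$ on a ball of radius $R$. Convexification fills these in, and so enlarges the ball, once $x$ dominates the curvature $1/R$. A cascade is a supply of oscillations that keeps this process going for ever.

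\medskip

Our second result concerns the terminal value. Theorem \ref{unbounded} replaces $\xi\in L^\infty$ by
\begin{equation}\label{carleman}
\sum_{m\ge1}\big(1+\|\xi\|_{L^m}\big)^{-2(q-1)}=\infty .
\end{equation}
For $q<2$ it uses exactly the assumptions of \cite{BS} on $f$, $g$ and the driver, including random time-dependent $g$ of class $C^2_b$. It also covers systems with $q=2$ and, given exponential moments, scalar equations with $q>2$. Condition \eqref{carleman} holds if $\EE\exp(\lambda|\xi|^{2(q-1)})<\infty$ for some $\lambda>0$, hence for all terminal values with Gaussian tails when $q\le2$. Theorem \ref{nonunique} shows that no faster growth of moments can be allowed. In particular, uniqueness can fail for a scalar Young equation whose solutions have moments of all orders.

\medskip

We use several ideas from elsewhere. The flow transformation is that of \cite{DF}. The local contraction is a variant of Tevzadze's \cite{Tev}, used for RBSDEs in \cite{LT}, and the scalar exponential bound is of the type found in \cite{BH}. Our notion of solution for $q\ge2$ is modelled on stochastic sewing \cite{Le,FHL}, and the construction of flows follows \cite{Davie,Bailleul}. The weighted distance in Proposition \ref{stabB} is inspired by Kendall's convex geometry \cite{Kendall}. The iteration in Proposition \ref{continuity} is analogous to T\"acklind's uniqueness argument for the heat equation \cite{Tack}. One limitation comes with the flow method: for $q\ge2$ we take $g$ deterministic, autonomous and of class $C_b^{\lfloor q\rfloor+3}$. We do not reach the regularity $C_b^\gamma$, $\gamma>q$, of \cite{FSZZ}.

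\medskip

Section 2 fixes the setting and the notion of solution. Section 3 treats bounded terminal values: it contains the apriori bound, existence and uniqueness, and the construction of exploding solutions. Section 4 treats unbounded terminal values, and Section 5 applies the criterion to sample paths. Appendix A constructs the flow.

\section{Preliminaries}

\textbf{Constants:} The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on $T$, the exponents, the dimensions, the driver and the bounds on $f$ and $g$. Unless we say so, they do not depend on the solution, its terminal value, the time interval, or the parameters $\eps,R,m$. We put $\beta:=2(q-1)$.

\medskip\noindent
\textbf{Rough paths:} We write $x_{s,t}=x_t-x_s$ for increments and $\|x\|_{p;J}$ for the $p$-variation on an interval $J$. Fix $q\ge1$ and $N:=\lfloor q\rfloor$. A \emph{driver} is a c\`agl\`ad path $\bW$ in the truncated tensor algebra $T^N(\RR^e)$, with scalar part $1$, whose increments $\bW_{s,t}=\bW_s^{-1}\otimes\bW_t$ satisfy
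\[
|\bW^w_{s,t}|\le v_{s,t}^{|w|/q}\qquad\text{for all words $w$ with }1\le|w|\le N,
\]
for some non-decreasing left-continuous function $v$ on $[0,T]$. This is equivalent to finite $q$-variation. If $q\ge3$, or if jumps are of Marcus type, we assume that $\bW$ is weakly geometric. The first level of $\bW$ is denoted by $W$. A real path $W$ is always lifted by the tensor exponential.

Let $\Theta$ be non-decreasing and left-continuous. The \emph{greedy partition} of $[a,b]$ for $\Theta$ with step $\eta>0$ is given by $a_0=a$ and $a_{i+1}=\inf\{t>a_i:\Theta_{a_i+,t}>\eta\}\wedge b$. It satisfies $\Theta_{a_i+,a_{i+1}}\le\eta$, and $\Theta_{a_i+,a_{i+1}+}\ge\eta$ if $a_{i+1}<b$. Hence it has at most $1+\Theta_{a+,b}/\eta$ intervals. Since
\begin{equation}\label{young}
x^{1/q}\le\eps+\eps^{1-q}x\qquad(x\ge0,\ \eps>0),
\end{equation}
the greedy partition for $v$ with step $\eps^q\le1$ satisfies
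\begin{equation}\label{cost}
\sum_i\big(\eps+v_{a_i,a_{i+1}}^{1/q}\big)\le C\big(1+\eps^{1-q}v_{a+,b}\big).
\end{equation}

A \emph{zigzag} is a continuous real path made of consecutive linear legs with alternating directions and heights $\eps_n\downarrow0$, accumulating at one end of $[0,T]$. If $\psi(x)/x$ is positive and non-decreasing, every partition $\pi$ satisfies
\begin{equation}\label{zigzag}
\sum_{[s,t]\in\pi}\psi(|W_{s,t}|)\le2\sum_n\psi(\eps_n).
\end{equation}
Indeed, the intervals inside leg $n$ contribute at most $\psi(\eps_n)$. At most one further interval joins leg $n$ to legs of higher index, and these stay within the range of leg $n$.

\medskip\noindent
\textbf{Stochastic objects:} The filtration $(\cF_t)$ is the augmented filtration of $B$, and $\EE_\sigma$, $\PP_\sigma$ denote conditioning on $\cF_\sigma$. We write $Y^*=\sup_t|Y_t|$ and $\|Z\|_{\mathrm{BMO}}^2=\sup_t\|\EE_t\int_t^T|Z_r|^2\dd r\|_{L^\infty}$. Two standard inequalities will be used. For a continuous martingale $M$, stopping times $\sigma\le\tau$ and $p>2$,
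\begin{equation}\label{bdg}
\EE_\sigma\|M\|^2_{p;[\sigma,\tau]}\le C\,\EE_\sigma\langle M\rangle_{\sigma,\tau},
\end{equation}
see \cite[Theorem 14.12]{FV}. The \emph{energy inequality} says that a continuous adapted increasing process with $\EE_tA_{t,T}\le\alpha$ for all $t$ satisfies $\EE_tA_{t,T}^m\le m!\,\alpha^m$.

\medskip\noindent
\textbf{Coefficients:} Throughout, $f$ is progressively measurable, $f(\cdot,0,0)$ is bounded, and $f$ is uniformly Lipschitz in $(y,z)$. For $g=(g_1,\dots,g_e)$ we work under one of two assumptions. The first is that of \cite{BS}.

\medskip\noindent
\textbf{Assumption A:}
\begin{enumerate}[a)]
\item $1<q<2<p$ and $1/p+1/q>1$;
\item $g=g_t(\omega,y)$ is progressively measurable, continuous in $t$, and bounded in $C_b^2$ uniformly in $(t,\omega)$;
\item $\EE_t[\|g\|_{p;[t,T]}^2+\|\D g\|^2_{p;[t,T]}]\le C$ for all $t$, where the variation is taken in the supremum norm over $y$.
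\end{enumerate}

\noindent\textbf{Assumption B:} $q\ge1$ is arbitrary, and $g=g(y)$ belongs to $C_b^{N+3}$.

\medskip
Under Assumption A, the paths of $g$ and $\D g$ are pointwise continuous and regulated in the supremum norm, hence continuous in that norm. By Fatou's lemma, c) extends to stopping times.

Under Assumption B, let $g_\emptyset=\id$ and $g_{wj}=\D g_w\,g_j$. Write $\exp(V)$ for the time-one map of a vector field $V$. We define
\[
\cE_{s,t}:=\sum_{0\le|w|\le N}g_w\bW^w_{s,t},\qquad F_{s,t}:=\cE_{s,t}+\sum_{s\le r<t}\kappa_r .
\]
Here $\kappa_r:=0$ for forward jumps, and $\kappa_r:=\exp\big(\sum_wg_w(\log\bW_{r,r+})^w\big)-\cE_{r,r+}$ for Marcus jumps. Under Assumption A the Marcus correction is $\kappa_r:=\exp(g_rW_{r,r+})-\id-g_rW_{r,r+}$.

\medskip\noindent
\textbf{Solutions:} For a pair $(Y,Z)$ we put $M=\int Z\dd B$ and $X=M-\int f(r,Y_r,Z_r)\dd r$. A family of $\cF_t$-measurable variables $\cR_{s,t}$ is \emph{negligible} if
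\[
\sum_{[s,t]\in\pi}\EE\big[|\cR_{s,t}|^2+|\EE_s\cR_{s,t}|\big]\longrightarrow0
\]
as the mesh of the deterministic partition $\pi$ tends to zero. In that case $\sum_\pi H_s\cR_{s,t}\to0$ in $L^1$ for every bounded adapted $H$, by orthogonality of martingale differences.

\begin{definition}\label{defsol}
Let $Y$ be adapted and c\`agl\`ad, let $Z$ be progressive, and let $\EE[(Y^*)^2+\int_0^T|Z_r|^2\dd r]<\infty$ and $Y_T=\xi$.
\begin{enumerate}[a)]
\item Under Assumption A, $(Y,Z)$ is a solution if $Y$ has finite $p$-variation and $Y_s=Y_t-X_{s,t}+I_{s,t}$, where $I_{s,t}=\int_s^tg_r(Y_{r+})\dd W_r+\sum_{s\le r<t}\kappa_r(Y_{r+})$ with the backward Young integral of \cite{BS}.
\item Under Assumption B, $(Y,Z)$ is a solution if $\cR_{s,t}:=Y_s+X_{s,t}-F_{s,t}(Y_t)$ is negligible.
\end{enumerate}
A solution is bounded if $Y^*\in L^\infty$. Solutions on subintervals are defined in the same way.
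\end{definition}

In case b), equation \eqref{rbsde} holds with the rough integral given by the $L^1$-limit of the compensated backward Riemann sums $\sum_\pi(F_{s,t}(Y_t)-Y_t)$. Letting $t\downarrow s$ gives the jump rule $Y_s=F_{s,s+}(Y_{s+})$. It follows that $\cR_{s,t}\to0$ in $L^2$ as $s\uparrow r$ and $t\downarrow r$, so solutions on adjacent intervals can be concatenated. Finitely many solutions on $[a,b]$ can also be pasted along an $\cF_a$-measurable partition of $\Omega$. In both cases of the definition, $|Y_{t+}-Y_t|\le C$.

We shall use the following existence result.

\begin{theorem}[{\cite[Theorem 3.5]{BS}}]\label{BSthm}
Under Assumption A, the RBSDE has a bounded solution for every bounded terminal value.
\end{theorem}

\noindent
\textbf{Flow transformation:} For the rest of this section, Assumption B holds. For a map $\phi$ on $\RR^h$ let $\|\phi\|=\sum_{k=0}^3|\D^k\phi|_\infty$ be its $W^{3,\infty}$ norm, and put $\theta=(N+1)/q>1$. The next lemma is proved in Appendix A.

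\begin{lemma}\label{flow}
There are maps $\Phi_{s,t}$ on $\RR^h$ with $\Phi_{s,u}\circ\Phi_{u,t}=\Phi_{s,t}$ for $s\le u\le t$, such that
\[
\|\Phi_{s,t}-\cE_{s,t}\|\le Cv_{s,t}^\theta\qquad\text{and}\qquad\lim_{|\pi|\to0}\sum_{[s,t]\in\pi}|\Phi_{s,t}-F_{s,t}|_\infty=0 .
\]
\end{lemma}

In particular,
\begin{equation}\label{flowbound}
\|\Phi_{s,t}-\id\|\le C\big(|\bW_{s,t}|+v_{s,t}\big)\le Cv_{s,t}^{1/q},
\end{equation}
and $t\mapsto\Phi_{t,b}-\id$ is c\`agl\`ad for $\|\cdot\|$. For $\eps\le1/2$, we call $(a,b]$ \emph{$\eps$-flat} if $\|\Phi_{t,b}-\id\|\le\eps$ for all $t\in(a,b]$. Then $\phi_t:=\Phi_{t,b}$ is a diffeomorphism for $t\in(a,b]$, and its inverse $\psi_t$ satisfies $\|\psi_t-\id\|\le C\eps$. The map $\phi_a$ need not be invertible. Consider the BSDE
\begin{equation}\label{tbsde}
\tilde Y_t=Y_b+\int_t^b\tilde f(r,\tilde Y_r,\tilde Z_r)\dd r-\int_t^b\tilde Z_r\dd B_r,\qquad t\in[a,b],
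\end{equation}
with
\[
\tilde f(r,y,z):=\D\phi_r(y)^{-1}\Big(f\big(r,\phi_r(y),\D\phi_r(y)z\big)+\tfrac12\D^2\phi_r(y)(z,z)\Big),
\]
where the last term is summed over the columns of $z$.

\begin{lemma}\label{transform}
Let $(a,b]$ be $\eps$-flat. Every solution of the RBSDE on $[a,b]$ has the form
\[
Y_t=\phi_t(\tilde Y_t),\qquad Z_t=\D\phi_t(\tilde Y_t)\tilde Z_t
\]
for a solution of \eqref{tbsde}. Conversely, if $(\tilde Y,\tilde Z)$ solves \eqref{tbsde}, and $\tilde Y^*$ and $\int_a^b|\tilde Z_r|^2\dd r$ are in $L^2$, then these formulas define a solution of the RBSDE on $[a,b]$.
\end{lemma}

\begin{proof}
By Lemma \ref{flow}, $\cR$ is negligible if and only if $\cR'_{s,t}:=Y_s+X_{s,t}-\Phi_{s,t}(Y_t)$ is.

Let $(Y,Z)$ be a solution, and put $\tilde Y_t=\psi_t(Y_t)$ and $\tilde Z_t=\D\psi_t(Y_t)Z_t$ for $t>a$. For $a<s<t$ we have $\psi_t=\psi_s\circ\Phi_{s,t}$, so that
\begin{align*}
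\tilde Y_{s,t}&=\psi_s(Y_s+X_{s,t}-\cR'_{s,t})-\psi_s(Y_s)\\
&=\D\psi_s(Y_s)(X_{s,t}-\cR'_{s,t})+\tfrac12\D^2\psi_s(Y_s)(X_{s,t},X_{s,t})\\
&\qquad+O\big(|X_{s,t}|^3+|X_{s,t}||\cR'_{s,t}|+|\cR'_{s,t}|^2\big).
\end{align*}
We sum over partitions with vanishing mesh. The error terms and the term linear in $\cR'$ vanish in probability, because $X$ is a continuous semimartingale and $\cR'$ is negligible. The integrands are bounded and left-continuous, so we obtain
\[
\mathrm d\tilde Y_r=\D\psi_r(Y_r)\dd X_r+\tfrac12\D^2\psi_r(Y_r)(Z_r,Z_r)\dd r .
\]
Differentiating $\psi_r\circ\phi_r=\id$ twice turns this into \eqref{tbsde}. The process $\tilde Y$ extends continuously to $a$, and $\cR'_{a,t}\to0$ gives $Y_a=\lim_{t\downarrow a}\Phi_{a,t}(Y_t)=\phi_a(\tilde Y_a)$.

Conversely, the definition of $\tilde f$ gives $\mathrm dX_r=\D\phi_r(\tilde Y_r)\dd\tilde Y_r+\frac12\D^2\phi_r(\tilde Y_r)(\tilde Z_r,\tilde Z_r)\dd r$. Since $\Phi_{s,t}(Y_t)=\phi_s(\tilde Y_t)$, It\^o's formula for the fixed map $\phi_s$ yields
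\[
\cR'_{s,t}=\int_s^t(\D\phi_r-\D\phi_s)(\tilde Y_r)\dd\tilde Y_r+\frac12\int_s^t(\D^2\phi_r-\D^2\phi_s)(\tilde Y_r)(\tilde Z_r,\tilde Z_r)\dd r .
\]
As $s\uparrow r$, $\|\phi_r-\phi_s\|$ tends to zero boundedly. By It\^o's isometry and dominated convergence, $\cR'$ is negligible.
\end{proof}

\begin{remark}\label{classical}
For a continuous real driver one may take $\Phi_{s,t}=\exp(W_{s,t}g)$. Where $W$ is piecewise linear, It\^o's formula shows that \eqref{tbsde} is equivalent to the classical BSDE with generator $f+g\dot W$. Thus Definition \ref{defsol} b) extends the classical notion.
\end{remark}

On an $\eps$-flat interval, the definition of $\tilde f$ gives
\begin{align}
|\tilde f(r,y,z)|&\le C\big(1+|y|+|z|+\eps|z|^2\big),\label{growth}\\
|\tilde f(r,y,z)-\tilde f(r,y',z')|&\le C\big(1+\eps|y|+\eps|z|^2\big)|y-y'|+C\big(1+\eps|z|+\eps|z'|\big)|z-z'|.\label{lip}
\end{align}
By \eqref{growth} there are constants $c,\gamma>0$ with the following property. If $R\ge1$, $\eps R\le c$ and $|Y_r|\le R$, then the drift of $|\tilde Y|^2$ at time $r$ satisfies
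\begin{equation}\label{drift}
|\tilde Z_r|^2-2\tilde Y_r\cdot\tilde f(r,\tilde Y_r,\tilde Z_r)\ge\tfrac12|\tilde Z_r|^2-2\gamma\big(1+|\tilde Y_r|^2\big).
\end{equation}

\section{Well-posedness for Bounded Terminal Values}

Assumption B holds throughout this section. We first prove an apriori bound for drivers without a cascade, and then use it to concatenate local solutions. The last part shows that every cascade leads to explosion. The following lemma helps to check the criterion.

\begin{lemma}\label{psi}
Let $\psi(x)/x$ be positive and non-decreasing, with $\int_0^1\psi(x)x^{-3}\dd x=\infty$. If $\sup_\pi\sum_{[s,t]\in\pi}\psi(|\bW_{s,t}|)<\infty$, then $\bW$ has no cascade. In particular, no driver with $q\le2$ has a cascade.
\end{lemma}

\begin{proof}
Suppose that $x_n\Sigma_n\ge c$, where $\Sigma_n=x_1+\dots+x_n$. Then $\Sigma_n\to\infty$. The function $k(u)=(u/c)\psi(c/u)$ is non-increasing and $x_n\le C$. Therefore
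\[
\sum_n\psi(x_n)\ge\sum_nx_nk(\Sigma_n)\ge\int_0^\infty k(u+C)\dd u=c\int_0^{c/C}\psi(x)x^{-3}\dd x=\infty,
\]
a contradiction. For $q\le2$ take $\psi(x)=x^2$.
\end{proof}

\subsection{Apriori Bound}

\begin{theorem}\label{apriori}
\begin{enumerate}[a)]
\item Suppose that $\bW$ has no cascade. Then every bounded solution on an interval $[a_*,T]$ satisfies $Y^*\le L$, where $L$ depends on $\|\xi\|_{L^\infty}$ but not on $a_*$ or on the solution.
\item Let $h=1$ and let $\bW$ be arbitrary. Every solution on $[a_*,T]$ for which $Y^*$ has all exponential moments satisfies $\ee^{|Y_t|}\le C\,\EE_t\ee^{C|\xi|}$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Put $\ell(t)=\ee^{-\gamma(T-t)}\|(1+|Y_t|^2)^{1/2}\|_{L^\infty}$. Let $(a,b]$ be $\eps$-flat with $\eps\sup_{(a,b]}\ell\le c_1$, for a small constant $c_1\le1$. By \eqref{drift}, $\ee^{2\gamma t}(1+|\tilde Y_t|^2)$ is a submartingale on $[a,b]$. Hence
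\begin{equation}\label{onestep}
\ell(t)\le\ell(b)+\|\Phi_{t,b}-\id\|,\qquad t\in[a,b].
\end{equation}

We claim that \eqref{onestep} also holds if $(a,b]$ is $c_1/(3\Lambda)$-flat for some $\Lambda\ge\ell(b)\vee1$. Let $s$ be the smallest point of $[a,b]$ such that $\ell\le3\Lambda$ on $(s,b]$. Suppose that $s>a$. Then \eqref{onestep} on $[s,b]$ gives $\ell(s)\le\Lambda+1$. The function $\ell$ is bounded, and $(s',s]$ is arbitrarily flat when $s'$ is close to $s$. So \eqref{onestep} applies on such an interval and gives $\ell\le\Lambda+2\le3\Lambda$ there. This contradicts the choice of $s$, and the claim follows.

Now define $b_0=T$ and $\Lambda_0=1+\|\xi\|_{L^\infty}$. As long as $b_{n-1}>0$, put $\eps_n=c_1/(3\Lambda_{n-1})$, let $b_n<b_{n-1}$ be the smallest point such that $(b_n,b_{n-1}]$ is $\eps_n$-flat, and set
\[
y_n=\|\Phi_{b_n,b_{n-1}}-\id\|,\qquad\Lambda_n=\Lambda_{n-1}+\max(\eps_n,y_n).
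\]
These numbers do not depend on the solution. By the claim, $\ell\le\Lambda_n$ on $[b_n\vee a_*,T]$. It remains to show that $b_n=0$ for some $n$.

Suppose not. Minimality of $b_n$ and left-continuity give $y_n\ge\eps_n$ for all $n$. Thus
\[
\Lambda_n=\Lambda_0+y_1+\dots+y_n,\qquad y_n\Lambda_n\ge c_1/3,\qquad\Lambda_n\to\infty .
\]
Let $x_n=|\bW_{b_n,b_{n-1}}|$ and $\mathcal G=\{n:x_n\ge v_{b_n,b_{n-1}}\}$. By \eqref{flowbound}, $\sum_{n\notin\mathcal G}y_n\le Cv_{0,T}$, while $x_n\ge cy_n>0$ for $n\in\mathcal G$. Hence $\mathcal G$ is infinite, and for all large $n\in\mathcal G$,
\[
x_n\sum_{k\in\mathcal G,\,k\le n}x_k\ge c^2y_n\Lambda_n/2\ge c^2c_1/6 .
\]
The intervals $[b_n,b_{n-1}]$, $n\in\mathcal G$, therefore form a cascade, which is excluded.

b) On a $\frac12$-flat interval $(a,b]$ we have $|\tilde f|\le K(1+|y|+|z|^2)$ for some $K\ge1$. Put $\lambda_t=2K\ee^{Kt}$ and $V_t=\cosh(\lambda_t\tilde Y_t)$. The drift of $V$ is at least
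\[
\lambda_t|\sinh(\lambda_t\tilde Y_t)|\big(K|\tilde Y_t|-|\tilde f|\big)+\tfrac12\lambda_t^2V_t|\tilde Z_t|^2\ge-K\lambda_TV_t .
\]
So $\ee^{K\lambda_Tt}V_t$ is a submartingale, and $\ee^{|Y_t|}\le C\,\EE_t\ee^{C|Y_b|}$ on $[a,b]$. A greedy partition splits $[0,T]$ into finitely many such intervals. We chain the estimates by Jensen's inequality.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{proposition}[Local existence]\label{local}
Let $(a,b]$ be $\eps$-flat, and let $\zeta$ be $\cF_b$-measurable with $|\zeta|\le\Lambda$, where $\Lambda\ge1$. If $\alpha:=\Lambda^2(\eps+\sqrt{b-a})\le c$, there is a bounded solution on $[a,b]$ with $Y_b=\zeta$, and
\[
|Y_a-\EE_a\zeta|\le C\alpha+\|\Phi_{a,b}-\id\| .
\]
If $f=0$ and $\zeta$ depends only on the increments of $B$ on $[a,b]$, then $Y_a$ is deterministic.
\end{proposition}

\begin{proof}
Consider the Picard map of \eqref{tbsde} on the ball $\|y^*\|_{L^\infty}\vee\|z\|_{\mathrm{BMO}}\le2\Lambda$. By \eqref{growth}, $\EE_t\int_t^b|\tilde f|\dd r\le C\alpha$ on this ball. By \eqref{lip}, the same quantity for the difference of two generators is at most $C\alpha$ times the distance of their arguments. The energy inequality gives the corresponding bounds in conditional $L^2$, and these control the martingale parts. So for small $\alpha$ the map preserves the ball and is a contraction. The energy inequality also allows us to apply Lemma \ref{transform} to the fixed point. In the last case, all iterates starting from zero are adapted to the increments of $B$ after $a$.
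\end{proof}

For two solutions we write $Y^\Delta=Y^1-Y^2$, and similarly for other processes. The exact dependence on $R$ in the next estimate will be needed in Section 4.

\begin{proposition}\label{stabB}
Let $(Y^1,Z^1)$ and $(Y^2,Z^2)$ be solutions on $[a,b]$. For $R\ge1$ let $\tau=\inf\{t\ge a:|Y^1_t|\vee|Y_t^2|>R\}\wedge b$. Then
\[
|Y^\Delta_a|^2\le C\exp\big(CR^\beta v_{a+,b}\big)\,\EE_a|Y^\Delta_\tau|^2 .
\]
\end{proposition}

\begin{proof}
We may work on $\{\tau>a\}$. There $|Y^j|\le R$ on $[a,\tau]$, by left-continuity. For small constants $\eta,\eta'\in(0,1)$, put $\eps=\eta'R^{-2}$ and
\[
V(y^1,y^2)=|y^1-y^2|^2\ee^{Q(y^1,y^2)},\qquad Q(y^1,y^2)=\eta R^{-2}\big(|y^1|^2+|y^2|^2\big).
\]
Let $(a_i)$ be the greedy partition of $[a,b]$ for $v$ with step $\eps^q$. Each $(a_i,a_{i+1}]$ is $C\eps$-flat. We transform both solutions there and write $\zeta^2=|\tilde Z^1|^2+|\tilde Z^2|^2$. Before time $\tau$ the following bounds hold.
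\begin{itemize}
\item By \eqref{lip}, the drift of $|\tilde Y^\Delta|^2$ is at least $\frac12|\tilde Z^\Delta|^2-C(1+\eps\zeta^2)|\tilde Y^\Delta|^2$.
\item By \eqref{drift}, the drift of $Q(\tilde Y^1,\tilde Y^2)$ is at least $\frac\eta2R^{-2}\zeta^2-C$.
\item The covariation density of these two processes is bounded in absolute value by $C\eta R^{-1}\zeta|\tilde Y^\Delta||\tilde Z^\Delta|\le\frac12|\tilde Z^\Delta|^2+C\eta^2R^{-2}\zeta^2|\tilde Y^\Delta|^2$.
\end{itemize}
Hence the drift of $V(\tilde Y^1,\tilde Y^2)$ is at least $\big((\frac\eta2-C\eta^2-C\eta')R^{-2}\zeta^2-C\big)V$. We fix first $\eta$ and then $\eta'$ so that the coefficient of $\zeta^2$ is positive. Then $\ee^{Ct}V(\tilde Y^1_t,\tilde Y^2_t)$, stopped at $\tau$, is a submartingale on $[a_i,a_{i+1}]$.

If $\|\phi-\id\|\le\lambda\le C$ and $|y^j|\le R+1$, then $V(\phi(y^1),\phi(y^2))\le\ee^{C\lambda}V(y^1,y^2)$. We use this with $\phi_{a_i}$ at the left end and with $\psi_t$ at $t=\tau\wedge a_{i+1}$. On $\{\tau>a_i\}$ it gives
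\[
V(Y^1_{a_i},Y^2_{a_i})\le\exp\Big(C\big(a_{i+1}-a_i+\eps+v_{a_i,a_{i+1}}^{1/q}\big)\Big)\,\EE_{a_i}V(Y^1_{\tau\wedge a_{i+1}},Y^2_{\tau\wedge a_{i+1}}).
\]
The assertion follows by iteration and \eqref{cost}, since $\eps^{1-q}\le CR^\beta$ and $0\le Q\le2$ along $(Y^1,Y^2)$.
\end{proof}

Taking $R$ large, we see that two bounded solutions whose terminal values agree on an event of $\cF_a$ agree on that event at all times $t\ge a$.

\begin{theorem}[Global existence and uniqueness]\label{global}
Let Assumption B hold and let $\xi$ be bounded. If $\bW$ has no cascade, or if $h=1$, then the RBSDE has exactly one bounded solution on $[0,T]$. Moreover, $\|Z\|_{\mathrm{BMO}}<\infty$.
\end{theorem}

\begin{proof}
Theorem \ref{apriori} provides a bound $L\ge1$ for all bounded solutions on intervals $[a_*,T]$. Take a greedy partition for $t+v_t$ whose step is so small that Proposition \ref{local} applies with $\Lambda=L$ on each interval. We solve backward, one interval at a time. Each new terminal value is again bounded by $L$, so the construction reaches time $0$. On each interval $Z$ is in BMO. Proposition \ref{stabB} gives uniqueness of $Y$, and then \eqref{tbsde} determines $Z$.
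\end{proof}

\subsection{Explosion}

We need a vector field that can push in any desired direction from somewhere on every long segment.

\begin{lemma}\label{lattice}
Let $\mathcal P$ be a finite subset of a Euclidean space. There are $L\ge1$, $r_0>0$ and a smooth periodic map $G$ on $\RR^2$ with the following property. For each $P\in\mathcal P$, every segment of length $2L$ contains a point $x$ such that $G\equiv P$ on the ball $B(x,2r_0)$.
\end{lemma}

\begin{proof}
Let $H$ be the distance to the triangular lattice of unit spacing. Every line meets $\{H<0.44\}$. Indeed, either the line is dense modulo the lattice, or it is parallel to lattice rows of spacing at most $\sqrt3/2<0.88$. Base points modulo the lattice and directions form a compact set, so all segments of some fixed length meet the open set $\{H<0.44\}$. If we prolong such a segment by $1$ at both ends, $H$ takes every value of $[0.44,0.5]$ on it. Put $G=\Gamma\circ H$, where $\Gamma$ is smooth, has compact support in $(0.44,0.5)$, and equals each $P$ on some interval. Then $G$ is smooth, because $H$ is smooth on $\{0<H<\frac12\}$.
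\end{proof}

\begin{theorem}\label{explosion}
Suppose that $\bW$ has a cascade, and let $f=0$. There are $h\ge2$, $g\in C_b^\infty$, a bounded $\xi$ and times $t'_k$ such that every bounded solution on $[t_k',T]$ satisfies $\EE|Y_{t'_k}|\ge2^{k-1}$. In particular, there is no bounded solution on $[0,T]$. If \eqref{cascade} holds with $x_n=|W_{s_n,t_n}|$, one can take $h=2$.
\end{theorem}

\begin{proof}
Let $\Sigma_n=x_1+\dots+x_n$ and $t_*=\lim t_n$. We have $\Sigma_n\to\infty$ and $x_n\to0$. Hence $x_n\Sigma_{n-1}\ge c_0>0$ for all large $n$.

\textbf{The vector field.} Let $E=T^N(\RR^e)$. Choose $A_i\in C_b^\infty(E,E)$ with $A_i(u)=e_i\otimes u$ for $|u-1|\le1$, where $(e_i)$ is the basis of $\RR^e$. Let $\mathcal P\subset\mathcal L(E,\RR^2)$ consist of the matrices with a single non-zero entry, equal to $\pm1$. Take $G,L,r_0$ from Lemma \ref{lattice}, and define on $\RR^2\times E$
\[
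g_i(x,u)=\big(KG(x)A_i(u),\,A_i(u)\big).
\]
We shall fix first the constant $K$ and then a large index $n_0$. Put $b_0=t_{n_0}$ and $U_t=\bW_{t,b_0}$ for $t\in(t_*,b_0]$. As $n_0\to\infty$, $U$ tends to $1$ uniformly. Since $U_a-U_b=(\bW_{a,b}-1)\otimes U_b$, there is $c_2>0$, depending only on $e$ and $N$, such that for large $n_0$
\begin{equation}\label{push}
\max_{P\in\mathcal P}\;\nu\cdot KP(U_a-U_b)\ge\varkappa|\bW_{a,b}|,\qquad\varkappa:=c_2K,
\end{equation}
for every unit vector $\nu\in\RR^2$. Fix $K$ so that $\varkappa^2c_0\ge16L^2$, and put $R_n=\varkappa\Sigma_{n-1}/2$. For large $n_0$ we then have
\begin{equation}\label{radii}
R_n\ge L\qquad\text{and}\qquad L^2/R_n\le\varkappa x_n/4\qquad(n\ge n_0).
\end{equation}

For large $n_0$ the following also holds. If $t_*<b'\le b_0$ and $G\equiv P$ on $B(x',r_0)$, then
\begin{equation}\label{detsol}
Y_t=\big(x'+KP(U_t-U_{b'}),\,U_t\big),\qquad Z=0,
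\end{equation}
is a solution on every interval $[a,b']$ with $a>t_*$. To see this, note that the path and the ODE trajectories of its Marcus jumps stay in $B(x',r_0)\times B(1,1)$. In that region $g_w(x,u)=(KP(e_w\otimes u),e_w\otimes u)$ for $w\neq\emptyset$. Thus $\kappa_r$ vanishes along the path, and Chen's relation gives $Y_s=F_{s,t}(Y_t)$ exactly.

\textbf{Attainable values.} For $t\in(t_*,b_0]$, let $\cK_t$ be the set of those $x\in\RR^2$ for which there is a bounded solution on $[t,b_0]$ such that $Y_t=(x,U_t)$ and $Y_{b_0}$ takes finitely many values, all in $\bar B(0,R_{n_0})\times\{1\}$. Put
\[
\varrho(t)=\inf_{|\nu|=1}\ \sup_{x\in\cK_t}\nu\cdot x .
\]
Then $\varrho(b_0)=R_{n_0}$. We claim that for $t_*<a<b\le b_0$,
\begin{equation}\label{step}
L\le R\le\varrho(b)\quad\Longrightarrow\quad\varrho(a)\ge R-L^2/R+\varkappa|\bW_{a,b}| .
\end{equation}

Fix $\nu$, and choose $P$ attaining the maximum in \eqref{push}. The chord $\{|x|\le R,\ \nu\cdot x=R-L^2/R\}$ has length at least $2L$. So it contains a point $x$ with $G\equiv P$ on $B(x,2r_0)$. The closed convex hull of $\cK_b$ contains $\bar B(0,R)$. Given $\eta\in(0,r_0/2)$, we can thus find a finite convex combination $\sum_jp_jx^j$ of points of $\cK_b$ within distance $\eta$ of $x$.

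Let $b'\in(a,b)$. Choose a partition of $\Omega$ into events of probabilities $p_j$ that depend only on the increments of $B$ on $[b',b]$. Paste the solutions belonging to the points $x^j$ along this partition. For $b'$ close to $b$, Proposition \ref{local} extends the pasted solution to $[b',b_0]$, with a deterministic value $Y_{b'}=(x',u')$ and $|x'-x|\le2\eta$. The $E$-component solves the RBSDE with vector fields $A_i$, and so does $U$. By uniqueness $u'=U_{b'}$, and hence $x'\in\cK_{b'}$. Concatenation with \eqref{detsol} shows that $x'+KP(U_a-U_{b'})\in\cK_a$. Letting $b'\uparrow b$ and then $\eta\downarrow0$ proves \eqref{step}.

Suppose that $\varrho(t_n)\ge R_n$. By \eqref{step} and \eqref{radii}, $\varrho(s_n)\ge R_n+\frac34\varkappa x_n$. If $t_{n+1}<s_n$, we apply \eqref{step} once more and lose at most $L^2/R_n$. In either case $\varrho(t_{n+1})\ge R_n+\frac12\varkappa x_n=R_{n+1}$. Hence $\varrho(t_n)\to\infty$.

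\textbf{One terminal value.} Choose a subsequence $(t'_k)_{k\ge1}$ of $(t_n)$ and points $z_k\in\cK_{t_k'}$ with $|z_k|\ge4^k$. Let $\zeta_k$ be corresponding values at time $b_0$. Take events $O_k$ of probability $2^{-k}$ that depend only on the increments of $B$ on $[t'_{k+1},t'_k]$. The events $\Omega_k=O_k\setminus\bigcup_{l>k}O_l$ are disjoint, lie in $\cF_{t'_k}$, and have probability at least $2^{-k-1}$. The variable $\zeta=\sum_k\one_{\Omega_k}\zeta_k$ is bounded and takes countably many values.

The map $\Phi_{b_0,T}-\id$ is bounded and continuous, so $\Phi_{b_0,T}$ is onto by Brouwer's theorem. Hence $\zeta=\Phi_{b_0,T}(\xi)$ for a bounded $\cF_{b_0}$-measurable $\xi$. The pair $(\Phi_{t,T}(\xi),0)$ is a solution on $[b_0,T]$. By Proposition \ref{stabB}, every bounded solution on $[t'_k,T]$ satisfies $Y_{b_0}=\zeta$, and then $Y_{t'_k}=(z_k,U_{t'_k})$ on $\Omega_k$. This gives $\EE|Y_{t'_k}|\ge2^{k-1}$.

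If the first level has a cascade, take $E=\RR^e$, $U_t=W_{t,b_0}$ and $g=KG$ on $\RR^2$. The same proof applies without the $u$-component.
\end{proof}

\begin{corollary}\label{threshold}
Let Assumption B hold. For $q\le2$, every RBSDE with bounded terminal value has exactly one bounded solution. On the other hand, there are a continuous real path $W$ of finite $q$-variation for all $q>2$, a field $g\in C_b^\infty(\RR^2,\RR^2)$ and a bounded $\xi$ for which, with $f=0$, no bounded solution exists.
\end{corollary}

\begin{proof}
The first part follows from Lemma \ref{psi} and Theorem \ref{global}. For the second, take a zigzag with heights $n^{-1/2}$ accumulating at time $0$, and use \eqref{zigzag} and Theorem \ref{explosion}.
\end{proof}

\begin{remark}
This explosion does not depend on our notion of solution. On each $[t,T]$ with $t>0$, the equation is a classical Lipschitz BSDE, and its unique square-integrable solution satisfies $\EE|Y_{t'_k}|\to\infty$. By \eqref{zigzag}, the same zigzag has finite $\psi$-variation whenever $\int_0^1\psi(x)x^{-3}\dd x<\infty$. So the integral test of Lemma \ref{psi} is sharp.
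\end{remark}

\section{Well-posedness for Unbounded Terminal Values}

We consider three settings, each with its class of \emph{admissible} solutions.
\begin{enumerate}[(i)]
\item Assumption A holds. Every solution is admissible.
\item Assumption B holds with $q=2$. A solution is admissible if $Y^*$ has all moments.
\item Assumption B holds with $q>2$ and $h=1$, and $\xi$ has all exponential moments. A solution is admissible if $Y^*$ has all exponential moments.
\end{enumerate}
Systems with $q>2$ are ruled out by Corollary \ref{threshold}. The plan is to transfer the moments of $\xi$ to $Y^*$, and then to play the resulting tail bounds against the factor $\exp(CR^\beta v_{a+,b})$ in the stability estimate.

Under Assumption A there is no adapted backward flow, and we rely on Young's estimate \cite[Corollary A.2 and Lemma A.3]{BS}: for $J=[s,t]$,
\begin{equation}\label{youngint}
\Big\|\int x_{r+}\dd W_r\Big\|_{q;J}\le Cv_{s,t}^{1/q}\big(\sup_J|x|+\|x\|_{p;J}\big).
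\end{equation}
By Taylor's formula, $\kappa_r$ is bounded and Lipschitz with constant $C|W_{r,r+}|^2$. We also have $g(Y^1)-g(Y^2)=\int_0^1\D g(Y^2+uY^\Delta)\dd u\;Y^\Delta$. Thus \eqref{youngint} gives
\begin{align}
\|I\|_{p;J}&\le Cv_{s,t}^{1/q}\big(1+\|g\|_{p;J}+\|Y\|_{p;J}\big),\label{I1}\\
\|I^\Delta\|_{p;J}&\le Cv_{s,t}^{1/q}\Big(\|Y^\Delta\|_{p;J}+\big(1+\|\D g\|_{p;J}+\|Y^1\|_{p;J}+\|Y^2\|_{p;J}\big)\sup_J|Y^\Delta|\Big).\label{I2}
\end{align}
The jump rule gives $|Y^\Delta_t|\le C|Y^\Delta_{t+}|$.

\subsection{Moment Bounds}

\begin{lemma}\label{absorb}
For $p>2$ there is $\delta_0>0$ with the following property. Let $\sigma\le\tau$ be stopping times and $M$ a continuous $L^2$-martingale. Let $U$ be adapted, of finite $p$-variation, and satisfy $U_t=U_\tau+A_{t,\tau}-M_{t,\tau}$ on $[\sigma,\tau]$. Suppose that, with variations taken on $[\sigma,\tau]$,
\[
\|A\|_p\le\delta_0\big(|U_\tau|+\|U\|_p+\langle M\rangle_{\sigma,\tau}^{1/2}\big)+\zeta,\qquad U_\tau,\zeta\in L^2 .
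\]
Then $|U_\sigma|^2+\EE_\sigma[\|U\|_p^2+\langle M\rangle_{\sigma,\tau}]\le C\,\EE_\sigma[|U_\tau|^2+\zeta^2]$.
\end{lemma}

\begin{proof}
We have $\|U\|_p\le\|A\|_p+\|M\|_p$. For $\delta_0\le\frac12$, the hypothesis and \eqref{bdg} therefore give
\[
\EE_\sigma\|A\|_p^2\le C\delta_0^2\,\EE_\sigma\langle M\rangle_{\sigma,\tau}+C\,\EE_\sigma[|U_\tau|^2+\zeta^2].
\]
The variable $M_{\sigma,\tau}$ equals $U_\tau+A_{\sigma,\tau}$ minus its conditional mean. Hence $\EE_\sigma\langle M\rangle_{\sigma,\tau}\le2\EE_\sigma[|U_\tau|^2+\|A\|_p^2]$. For small $\delta_0$ the two inequalities imply the claim.
\end{proof}

\begin{lemma}\label{energy}
Let $(Y,Z)$ be a solution and let $a\le\sigma\le\tau\le b$, where $\sigma,\tau$ are stopping times.
\begin{enumerate}[a)]
\item Under Assumption A, $\|Y\|_{p;J}\le C(1+\|g\|_{p;J}+\|X\|_{p;J})$ for every interval $J$, and
\[
|Y_\sigma|^2+\EE_\sigma\Big[\|Y\|^2_{p;[\sigma,\tau]}+\int_\sigma^\tau|Z_r|^2\dd r\Big]\le C\big(1+\EE_\sigma|Y_\tau|^2\big).
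\]
\item Under Assumption B, if $R\ge1$ and $|Y|\le R$ on $(\sigma,\tau]$, then
\[
|Y_\sigma|^2+\EE_\sigma\int_\sigma^\tau|Z_r|^2\dd r\le C\big(\EE_\sigma|Y_\tau|^2+R+R^qv_{a+,b}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) Take a greedy partition $(a_i)$ of $[0,T]$ for $t+v_t$ with a small fixed step. The jump at $a_i$ is bounded, so \eqref{I1} gives
\[
\|I\|_{p;J}\le C(1+\|g\|_{p;J})+\tfrac12\delta_0\|Y\|_{p;J}\qquad\text{for }J\subset[a_i,a_{i+1}].
\]
Absorbing the last term and summing over $i$ proves the pathwise bound. Next put $\sigma_i=(a_i\vee\sigma)\wedge\tau$. Since $f$ is Lipschitz and the step is small, Lemma \ref{absorb} applies on $[\sigma_i,\sigma_{i+1}]$ with $A=I+\int f\dd r$ and $\zeta=C(1+\|g\|_{p;[\sigma_i,T]})$. Backward induction over $i$ gives the second bound.

b) Take the greedy partition of $[a,b]$ for $v$ with step $\eps^q$, where $\eps=c/R$, and define $\sigma_i$ as before. By \eqref{drift}, $\ee^{2\gamma t}(1+|\tilde Y_t|^2)-\frac12\int^t|\tilde Z_r|^2\dd r$ is a submartingale on $[\sigma_i,\sigma_{i+1}]$. Replacing $\tilde Y$ by $Y$ at the two ends changes it by at most $CR(\eps+v_{a_i,a_{i+1}}^{1/q})$. We sum over $i$ and use \eqref{cost} and $|Z|\le C|\tilde Z|$.
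\end{proof}

\begin{proposition}\label{moments}
Every admissible solution satisfies
\[
\|Y^*\|_{L^m}\le C\big(1+\|\xi\|_{L^{4m}}\big)\qquad\text{for all }m\ge4 .
\]
In setting (iii), $C$ also depends on an upper bound for one exponential moment of $\xi$.
\end{proposition}

\begin{proof}
(i) Lemma \ref{energy} gives $|Y_t|^2\le C(1+\EE_t|\xi|^2)$. Now apply Doob's inequality.

(ii) Fix $a<b$. Put $S=\sup_{[a,b]}|Y|$ and $\tau_R=\inf\{t\ge a:|Y_t|>R\}\wedge b$. For $K\ge1$ and large $\lambda$, apply Lemma \ref{energy} b) with $\sigma=\tau_\lambda$, $\tau=\tau_{K\lambda}$ and $R=K\lambda$. On the event $\{S>\lambda\}\in\cF_\sigma$ we have $|Y_\sigma|\ge\lambda/2$, because the jumps are bounded. Hence, on this event,
\[
\lambda^2\le C\big(\EE_\sigma|Y_b|^2+K^2\lambda^2\,\PP_\sigma(S>K\lambda)+K\lambda+K^2\lambda^2v_{a+,b}\big).
\]
Here we used $|Y_\tau|\le K\lambda$ if $\tau>a$; if $\tau=a$, then $S>K\lambda$ and the inequality is trivial. Suppose that $v_{a+,b}\le cK^{-2}$ and $\lambda\ge\lambda_0:=CK$. Then the last two terms can be absorbed, and
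\[
\lambda^2\,\PP(S>\lambda)\le C_1\EE\big[|Y_b|^2\one_{\{S>\lambda\}}\big]+C_1K^2\lambda^2\,\PP(S>K\lambda)
\]
with $C_1\ge1$ independent of $K$. Multiplying by $m\lambda^{m-3}$ and integrating over $\lambda\ge\lambda_0$, we get
\[
\EE S^m\le\lambda_0^m+2C_1\EE\big[|Y_b|^2S^{m-2}\big]+C_1K^{2-m}\EE S^m .
\]
Choose $K^2=2C_1$. Since $\EE S^m<\infty$, H\"older's inequality gives $\|S\|_{L^m}\le C(1+\|Y_b\|_{L^m})$. We iterate over a fixed greedy partition of $[0,T]$.

(iii) By Theorem \ref{apriori} b), $\ee^{|Y_t|}\le C_1\ee^{C_1r}+C_1\EE_t[\ee^{C_1|\xi|}\one_{\{|\xi|>r\}}]$ for every $r>0$. Doob's maximal inequality and the Cauchy--Schwarz inequality give
\[
\PP\big(Y^*>\log(2C_1)+C_1r\big)\le C\,\PP(|\xi|>r)^{1/2}\le C\min\big\{1,(\|\xi\|_{L^{4m}}/r)^{2m}\big\}.
\]
It remains to integrate against $mr^{m-1}\dd r$.
\end{proof}

\subsection{Stability of Solutions}

For two solutions let $S=(Y^1)^*\vee(Y^2)^*$.

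\begin{proposition}\label{stab}
Under Assumption A or B there is $C_0\ge1$ such that, for all $a<b$ and $R\ge1$,
\begin{equation}\label{stab4}
|Y^\Delta_a|^4\le C_0\exp\big(C_0R^\beta v_{a+,b}\big)\,\EE_a\big[|Y_b^\Delta|^4+S^4\one_{\{S>R\}}\big].
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau$ be as in Proposition \ref{stabB}. Since $\tau<b$ implies $S>R$, it suffices to prove the bound with $\EE_a|Y^\Delta_\tau|^4$ on the right. Under Assumption B this follows from Proposition \ref{stabB}. So let Assumption A hold. We work on $\{\tau>a\}$, where $|Y^i|\le R$ on $[a,\tau]$.

\textbf{Counting oscillations.} Write $f^i_r=f(r,Y_r^i,Z_r^i)$ and consider the continuous control
\[
\omega(s,t)=\sum_{i=1,2}\Big(\|M^i\|^p_{p;[s,t]}+\int_s^t|f_r^i|\dd r\Big)+\|g\|^p_{p;[s,t]}+\|\D g\|^p_{p;[s,t]} .
\]
Let $\sigma_0=a$ and $\sigma_{j+1}=\inf\{t>\sigma_j:\omega(\sigma_j,t)\ge1\}\wedge\tau$. Put $\cN_t=\#\{j\ge1:\sigma_j<t\wedge\tau\}$ and $\cN=\cN_b$. On each $[\sigma_j,\sigma_{j+1}]$ we have $\|M^i\|_p^p\le\|M^i\|_p^2$. Hence, on $\{\sigma_k<\tau\}$,
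\[
\cN-k\le\sum_{i=1,2}\Big(\sum_{j\ge k}\|M^i\|^2_{p;[\sigma_j,\sigma_{j+1}]}+\int_{\sigma_k}^\tau|f^i_r|\dd r\Big)+\|g\|^p_{p;[\sigma_k,T]}+\|\D g\|^p_{p;[\sigma_k,T]} .
\]
By \eqref{bdg} and Lemma \ref{energy} a), the sum over $i$ has $\cF_{\sigma_k}$-conditional mean at most $CR^2$. By Assumption A, the last two terms are at most $C$ with conditional probability at least $3/4$. So there is an integer $n\le CR^2$ with $\PP_{\sigma_k}(\cN\ge k+n)\le\frac12$ on $\{\sigma_k<\tau\}$, for all $k$. Iterating gives $\PP_a(\cN\ge jn)\le2^{-j}$, and therefore
\begin{equation}\label{count}
\EE_a\exp(c\,\cN/R^2)\le C .
\end{equation}

\textbf{A random clock.} By Lemma \ref{energy} a), $\|Y^i\|_{p;[\sigma_j,\sigma_{j+1}]}\le C$. For $\eta\in(0,1)$ define the adapted left-continuous process
\[
\Theta_t=t+\eta\,\cN_t+\eta^{1-q}v_t .
\]
The times $\sigma_j$ cut an interval $[s,t]\subset[a,\tau]$ into at most $1+\cN_{s,t}$ pieces. Applying \eqref{I2} and \eqref{young} on each piece and summing, we obtain
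\[
\|I^\Delta\|_{p;[s,t]}\le C(\eta+\Theta_{s,t})\big(|Y^\Delta_t|+\|Y^\Delta\|_{p;[s,t]}\big).
\]
Let $\rho_0<\dots<\rho_{\cM}$ be the greedy partition of $[a,\tau]$ for $\Theta$ with a small fixed step $\delta$, and put $\rho_j=\tau$ for $j>\cM$. These are stopping times. Suppose that $\eta\le\delta$. Then Lemma \ref{absorb} applies with $\zeta=0$ to $Y^\Delta$ on $[\rho_j,\rho_{j+1}]$, once the initial value is replaced by its right limit. Thus
\[
|Y^\Delta_{\rho_j}|^2\le C|Y^\Delta_{\rho_j+}|^2\le C_2\,\EE_{\rho_j}|Y^\Delta_{\rho_{j+1}}|^2\qquad\text{on }\{\rho_j<\tau\},
\]
where $C_2\ge1$ does not depend on $\eta$. In other words, $C_2^{j\wedge\cM}|Y^\Delta_{\rho_j}|^2$ is a submartingale in $j$.

We have $\cM\le1+(T+\eta\,\cN+\eta^{1-q}v_{a+,b})/\delta$. Take $\eta=c'R^{-2}$ with $c'$ small. By \eqref{count},
\[
\EE_aC_2^{2\cM}\le C\exp\big(CR^\beta v_{a+,b}\big).
\]
Since $|Y^\Delta|\le2R$, dominated convergence gives $|Y_a^\Delta|^2\le\EE_a[C_2^{\cM}|Y^\Delta_\tau|^2]$. The Cauchy--Schwarz inequality completes the proof.
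\end{proof}

\begin{proposition}\label{continuity}
Let Assumption A or B hold. Let $(\mu_m)$ be non-decreasing, with $\mu_1\ge1$ and $\sum_m\mu_m^{-\beta}=\infty$. For every $\eta>0$ there is $K<\infty$ such that any two solutions with $\|S\|_{L^m}\le\mu_m$ for all $m\ge4$ satisfy
\[
\lambda\,\PP\big(\sup_t|Y^\Delta_t|^4>\lambda\big)\le\eta+K\,\EE|Y^\Delta_T|^4\qquad\text{for all }\lambda>0 .
\]
\end{proposition}

\begin{proof}
For $k\ge2$ put $R_k=\ee\,\mu_{2^k}$ and $w_k=2^k/(8C_0R_k^\beta)$. Markov's inequality gives $\PP(S>R_k)\le\exp(-2^k)$, so that
\[
\EE\big[S^4\one_{\{S>R_k\}}\big]\le\mu_8^4\exp(-2^k/2).
\]
By Cauchy's condensation test, $\sum_kw_k=\infty$. Given $k_0\ge2$, choose $k_1$ with $\sum_{k=k_0}^{k_1}w_k>v_{0,T}$.

Starting from any $t$, take successive greedy steps for $v$ of sizes $w_{k_0},w_{k_0+1},\dots$. They reach $T$ with the step $w_{k_1}$ at the latest. On the step of size $w_k$, apply \eqref{stab4} with $R=R_k$. The factor in front is then at most $C_0\exp(2^k/8)$. The product of these factors up to index $k$ is at most $P_k:=C_0^k\exp(2^k/4)$. Hence
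\[
|Y_t^\Delta|^4\le\EE_t\Big[P_{k_1}|Y_T^\Delta|^4+\sum_{k=k_0}^{k_1}P_kS^4\one_{\{S>R_k\}}\Big].
\]
The variable in brackets does not depend on $t$. By left-continuity and Doob's maximal inequality,
\[
\lambda\,\PP\big(\sup_t|Y^\Delta_t|^4>\lambda\big)\le P_{k_1}\EE|Y^\Delta_T|^4+\mu_8^4\sum_{k\ge k_0}C_0^k\exp(-2^k/4).
\]
The last term is at most $\eta$ if $k_0$ is large.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{theorem}\label{unbounded}
In each of the settings (i), (ii) and (iii), the RBSDE has exactly one admissible solution for every terminal value satisfying \eqref{carleman}.
\end{theorem}

\begin{proof}
Put $\mu_m=C(1+\|\xi\|_{L^{4m}})$ with $C$ large. By \eqref{carleman} and monotonicity, these numbers are finite and $\sum_m\mu_m^{-\beta}=\infty$. Propositions \ref{moments} and \ref{continuity} give uniqueness of $Y$. The equation in setting (i), and \eqref{tbsde} in the other two, then determine $Z$.

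For existence, let $(Y^n,Z^n)$ be the bounded solution with terminal value $\xi\one_{\{|\xi|\le n\}}$. It is provided by Theorem \ref{BSthm} or by Theorem \ref{global}. The bounds of Proposition \ref{moments} hold uniformly in $n$. By Proposition \ref{continuity}, $(Y^n)$ is Cauchy for uniform convergence in probability. So there is an adapted c\`agl\`ad $Y$ with $(Y^n-Y)^*\to0$ in every $L^m$. In setting (iii), Theorem \ref{apriori} b) and Doob's inequality show that $Y^*$ has all exponential moments. It remains to pass to the limit in the equation.

\textbf{Setting (i).} By Lemma \ref{energy}, $\|Y^n\|_p$ is bounded in $L^2$. Choose $p'>p$ with $1/p'+1/q>1$, and put $\vartheta=p/p'$. By interpolation,
\[
\|g(Y^n)-g(Y^l)\|_{p'}\le C\big((Y^n-Y^l)^*\big)^{1-\vartheta}\big(\|g\|_p+\|Y^n\|_p+\|Y^l\|_p\big)^\vartheta .
\]
The right-hand side tends to zero in $L^2$ as $n,l\to\infty$. By \eqref{youngint} with $p'$ in place of $p$, and the Lipschitz bound for $\kappa_r$, so does $\zeta=\|I^n-I^l\|_p$. We apply Lemma \ref{absorb} with this $\zeta$ to $Y^n-Y^l$, on finitely many short intervals. This gives
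\[
\EE\Big[\|Y^n-Y^l\|_p^2+\int_0^T|Z_r^n-Z_r^l|^2\dd r\Big]\to0 .
\]
By \eqref{I2}, the limit is a solution.

\textbf{Settings (ii) and (iii).} Let $A^n=\int_0^T|Z^n_r|^2\dd r$. Apply Lemma \ref{energy} b) up to the first time at which $|Y^n|$ exceeds $R$. The energy inequality then gives $\|A^n\one_{\{(Y^n)^*\le R\}}\|_{L^4}\le CR^q$. Hence
\[
\|A^n\|_{L^2}\le C+C\sum_{k\ge0}2^{kq}\,\PP\big((Y^n)^*>2^k\big)^{1/4},
\]
which is bounded in $n$. Now split $[0,T]$ into finitely many $\frac12$-flat intervals $(a,b]$. On each of them, It\^o's formula and \eqref{growth} give
\begin{align*}
\EE\int_a^b|\tilde Z_r^n-\tilde Z_r^l|^2\dd r\le{}&\EE|Y^n_b-Y_b^l|^2\\
&+C\,\EE\big[(Y^n-Y^l)^*\big(1+(Y^n)^*+(Y^l)^*+A^n+A^l\big)\big],
\end{align*}
and this tends to zero. By Vitali's theorem the generators converge in $L^1(\mathrm dt\otimes\PP)$, so the limit solves \eqref{tbsde}. By Fatou's lemma it meets the integrability conditions of Lemma \ref{transform}. That lemma and concatenation finish the proof.
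\end{proof}

\subsection{Non-uniqueness}

\begin{theorem}\label{nonunique}
Let $q>1$. Let $(\mu_m)$ be non-decreasing, with $\mu_1\ge1$ and $\sum_m\mu_m^{-\beta}<\infty$. Take $h=d=e=1$ and $f=0$. There are a smooth periodic $g$, a continuous $W$ of finite $q$-variation and a terminal value $\xi$ for which the RBSDE has two admissible solutions with $Y_0^1\ne Y^2_0$. They satisfy $\|\xi\|_{L^m}\le\|(Y^i)^*\|_{L^m}\le C\mu_m$ for all $m$, where $C$ depends only on $q$.
\end{theorem}

\begin{proof}
\textbf{Barriers.} Put $r_m=\lceil2\min_{k\le m}\mu_k(m/k)^{2/\beta}\rceil$. This is a non-decreasing sequence of integers with $r_m\ge2$. Monotonicity gives $k^2\mu_k^{-\beta}\le2\sum_{j\le k}j\mu_j^{-\beta}$, and hence
\[
\sum_mr_m^{-\beta}\le2\sum_mm^{-2}\sum_{j\le m}j\mu_j^{-\beta}\le4\sum_j\mu_j^{-\beta}<\infty .
\]
Divide the indices $n=0,1,\dots$ into consecutive stages, where stage $m$ has $2r_m^2$ indices. For $n$ in stage $m$ set
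\[
R_n=r_m,\qquad\varphi_n(x)=\cos\frac{\pi x}{2R_n},\qquad\eps_n=-\log\varphi_n(1).
\]
Then $\eps_n\downarrow0$, $\ee^{\eps_n}\le2$ and $\sum_n\eps_n^q\le C\sum_mr_m^{2-2q}<\infty$.

\textbf{Driver and vector field.} Choose times $0=t_0<t_0'<t_1<t_1'<\cdots$ increasing to $T$. Let $W$ be constant on $[t_n,t_n']$, and linear with increment $(-1)^{n+1}\eps_n$ on $[t_n',t_{n+1}]$. This is a zigzag with pauses, so it has finite $q$-variation by \eqref{zigzag}. Let $g$ be smooth and $2$-periodic, with $g(y)=(-1)^k(y-k)$ whenever $k\in\mathbb Z$ and $|y-k|\le\frac14$.

\textbf{A stopped random walk.} Let $\Xi_0=0$ and $\Xi_{n+1}=\Xi_n+\operatorname{sign}(B_{t_n,t_n'})$. Stop this walk at $\nu=\min\{n\ge1:|\Xi_n|=R_{n-1}\}$, and let $\iota$ be the stage of $\nu-1$. A simple random walk leaves $(-r,r)$ in mean time at most $r^2$. So each stage is survived with conditional probability at most $\frac12$, and $\PP(\iota>m)\le2^{-m}$. Since $r_m$ grows at most polynomially, $\nu$ has all moments. We put $\xi=\Xi_\nu$.

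Define $\delta_0=\frac18$ and
\[
\delta_{n+1}=\delta_n\frac{\varphi_n(\Xi_{n+1})}{\varphi_n(\Xi_n)}\quad(n<\nu),\qquad\delta_{n+1}=0\quad(n\ge\nu).
\]
Then $\delta_\nu=0$. Since $\varphi_n\le\varphi_{n+1}$ on $[-R_n,R_n]$, induction gives $0\le\delta_n\le\varphi_n(\Xi_n)/8$. The identity $\varphi_n(x+1)+\varphi_n(x-1)=2\ee^{-\eps_n}\varphi_n(x)$ shows that
\[
\EE_{t_n}\big[\ee^{\eps_n}\delta_{n+1}\big]=\delta_n .
\]

\textbf{The two solutions.} For $t\in[t_n,t_{n+1}]$ let
\[
Y_t^1=\EE_t\Xi_{n+1},\qquad Y^2_t=Y_t^1+\ee^{|W_{t,t_{n+1}}|}\,\EE_t\delta_{n+1}.
\]
Both processes are continuous. On $[t_n,t_n']$ they are martingales and $W$ is constant. Consider $[t_n',t_{n+1}]$ with $n<\nu$. There $Y^1$ equals an integer of the parity of $n+1$, and $0\le Y^2-Y^1\le\frac14$. Thus $g(Y^1)=0$ and $g(Y^2)=(-1)^{n+1}(Y^2-Y^1)$, which gives $\mathrm dY^i=-g(Y^i)\dd W$. From time $t_\nu<T$ on, both processes equal $\xi$, which is a zero of $g$.

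It follows that $M^i=Y^i-Y^i_0+\int_0^\cdot g(Y^i)\dd W$ is a martingale, where the integral is a Stieltjes integral over $[0,t_\nu]$. It is bounded by $C\nu$, so its bracket has all moments. Write $M^i=\int Z^i\dd B$. Then $(Y^1,Z^1)$ and $(Y^2,Z^2)$ are solutions with terminal value $\xi$; for $q\ge2$ this follows from Remark \ref{classical} and Lemma \ref{transform}. Their initial values are $0$ and $\frac18$.

Finally, $(Y^i)^*\le r_\iota+1$. For every $m$,
\[
r_\iota\le3\mu_m(1+\iota/m)^{2/\beta}\le C\mu_m\ee^{\iota/(2m)} .
\]
Since $\EE\ee^{\iota/2}\le C$, this proves the moment bounds. If $q>2$, then $r_\iota\le3\mu_1\iota^{2/\beta}$ with $2/\beta<1$, so $(Y^i)^*$ has all exponential moments. Thus both solutions are admissible.
\end{proof}

Taking $\mu_m=m^{1/\beta'}$ shows that the condition $\EE\exp(\lambda|\xi|^{\beta'})<\infty$ does not ensure uniqueness for any $\beta'<2(q-1)$.

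\section{Random Drivers}

In a backward doubly SDE, the driver is a sample path of a process independent of $B$. We now check the criterion of Section 3 for such paths. A c\`adl\`ag semimartingale has an It\^o lift and a Marcus lift, both almost surely of finite $q$-variation for every $q>2$ \cite{CF,FZ}. We fix $q\in(2,3)$ and use their left-continuous versions, for forward and Marcus jumps respectively.

\begin{corollary}\label{random}
\begin{enumerate}[a)]
\item Almost every lifted path of a semimartingale has no cascade. Hence, outside a null set of paths that does not depend on $h$, $f$, $g$ or $\xi$, the RBSDE has exactly one bounded solution for all $g\in C_b^5$ and all bounded $\xi$.
\item Almost every path of a fractional Brownian motion with Hurst index $H<\frac12$ has a cascade at the first level. Hence, for any lift of the path, some planar RBSDE with $g\in C_b^\infty$ and bounded $\xi$ has no bounded solution.
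\end{enumerate}
\end{corollary}

\begin{proof}
a) We apply Lemma \ref{psi} with $\psi(x)=x^2/\log(\ee+1/x)$. Since $\psi(2x)\le C\psi(x)$, the coordinates can be treated separately. Those of the second level have finite $2$-variation, because $q<4$. Brownian motion has finite $\psi$-variation on compact intervals, by L\'evy's modulus of continuity. By Monroe's theorem \cite{Monroe}, every real semimartingale has the law of a time-changed Brownian motion. So the first level also has finite $\psi$-variation, and Theorem \ref{global} applies.

b) Choose $\delta>0$ with $(1+\delta)H<\frac12$, and times $t_n\downarrow0$ with $t_n-t_{n+1}=cn^{-1-\delta}$. Call $n$ bad if $|W_{t_{n+1},t_n}|<n^{-1/2}$. This has probability at most $Cn^{(1+\delta)H-1/2}$, so $\sum_{n\text{ bad}}1/n<\infty$ almost surely. By Kronecker's lemma, the bad indices have density zero. For large $n$, the good increments up to index $n$ therefore add up to at least $\sqrt n/2$ in absolute value. Thus the good intervals form a cascade, and Theorem \ref{explosion} applies.
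\end{proof}

\appendix
\section{Backward Flows with Jumps}

We prove Lemma \ref{flow} by running Davie's argument \cite{Davie} in the norm $\|\cdot\|$; compare \cite{Bailleul} for continuous drivers and \cite{FZ} for equations with jumps. If $\|\phi-\id\|$ and $\|\phi'-\id\|$ are at most $\lambda\le C$, the chain rule gives
\begin{equation}\label{chain}
\|G\circ\phi\|\le(1+C\lambda)\|G\|,\qquad\|G\circ\phi-G\circ\phi'\|\le C|G|_{C_b^4}\|\phi-\phi'\| .
\end{equation}
Note that $g_w\in C_b^4$ for $1\le|w|\le N$.

\begin{lemma}\label{almost}
For $s\le u\le t$ we have $\|F_{s,t}-\cE_{s,t}\|+\|\cE_{s,u}\circ\cE_{u,t}-\cE_{s,t}\|\le Cv_{s,t}^\theta$.
\end{lemma}

\begin{proof}
Put $\lambda=v_{u,t}^{1/q}$. We show that, for $0\le|w|\le N$ and $\phi=\cE_{u,t}$,
\begin{equation}\label{expand}
\Big\|g_w\circ\phi-\sum_{w':\,|ww'|\le N}g_{ww'}\bW^{w'}_{u,t}\Big\|\le C\lambda^{N+1-|w|}.
\end{equation}
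For $N\le2$ this is Taylor's formula.

In the weakly geometric case, write $\log\bW_{u,t}=\ell_1+\dots+\ell_N$, where $\ell_k$ is a Lie element of degree $k$ and $|\ell_k|\le C\lambda^k$. Extend $w\mapsto g_w$ linearly and put $V=\sum_kg_{\ell_k}$. Lie elements act as first-order operators, so $\D g_w\,g_{\ell_k}=g_{w\ell_k}$ for $|w|+k\le N$. We iterate the identity
\[
g_w\circ\exp(rV)=g_w+\sum_k\int_0^r(\D g_w\,g_{\ell_k})\circ\exp(r'V)\dd r'
\]
on all terms of total degree at most $N$. The terms produced add up to the sum in \eqref{expand}. Each remainder has degree greater than $N$ and involves a field $\D g_{\bar w}\,g_{\ell_k}$ with $|\bar w|\le N$, which lies in $C_b^3$. This proves \eqref{expand} for $\phi=\exp(V)$. The case $w=\emptyset$ reads $\|\exp(V)-\cE_{u,t}\|\le C\lambda^{N+1}$. By \eqref{chain}, \eqref{expand} therefore holds for $\phi=\cE_{u,t}$ as well.

The same bound, applied to a jump, gives $\|\kappa_r\|\le Cv_{r,r+}^\theta$, and so the estimate for $F_{s,t}$. Multiplying \eqref{expand} by $\bW_{s,u}^w$, summing over $w$ and using Chen's relation gives the other estimate.
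\end{proof}

\begin{proof}\textbf{of Lemma \ref{flow}.}
Let $\pi$ be a partition of $[0,T]$. For $s\le t$ in $\pi$, let $F^\pi_{s,t}$ be the composition of the maps $F$ over the intervals of $\pi$ in $[s,t]$, with the earliest interval outermost. Put $J_{s,t}=F^\pi_{s,t}-\cE_{s,t}$. For $s\le u\le t$ in $\pi$,
\[
J_{s,t}=J_{s,u}\circ F^\pi_{u,t}+\big(\cE_{s,u}\circ F^\pi_{u,t}-\cE_{s,u}\circ\cE_{u,t}\big)+\big(\cE_{s,u}\circ\cE_{u,t}-\cE_{s,t}\big).
\]
If $\|J_{u,t}\|\le v_{s,t}^{1/q}$, then \eqref{chain} and Lemma \ref{almost} give
\begin{equation}\label{rec}
\|J_{s,t}\|\le\big(1+Cv_{s,t}^{1/q}\big)\big(\|J_{s,u}\|+\|J_{u,t}\|\big)+Cv_{s,t}^\theta .
\end{equation}
Choose first $L$ large and then $\eta_0$ small, so that
\[
L\eta_0^{\theta-1/q}\le1\qquad\text{and}\qquad(1+C\eta_0^{1/q})^2(2^{1-\theta}L+3C)\le L .
\]
We claim that $\|J_{s,t}\|\le Lv_{s,t}^\theta$ whenever $v_{s,t}\le\eta_0$, and argue by induction on the number of points of $\pi$ in $[s,t]$. For neighbouring points, Lemma \ref{almost} gives the bound with $C$ in place of $L$. In general, choose neighbours $u<u'$ in $[s,t]$ with $v_{s,u}\le v_{s,t}/2$ and $v_{u',t}\le v_{s,t}/2$. Applying \eqref{rec} to $(s,u,u')$ and then to $(s,u',t)$ proves the claim.

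Any $[s,t]$ splits into a bounded number of blocks, each of which is a single interval of $\pi$ or has $v$-increment at most $\eta_0$. Hence $\|F^\pi_{s,t}-\id\|\le C$ and $\|J_{s,t}\|\le Cv_{s,t}^\theta$ for all $s\le t$ in $\pi$.

The set $\{\phi:\|\phi-\id\|\le C\}$ is compact for locally uniform convergence. On this set composition is continuous and $\|\cdot\|$ is lower semicontinuous. By Tychonoff's theorem, the net $(F^\pi)$, directed by refinement, has a subnet that converges for all $s\le t$. Its limit $\Phi$ has the flow property and satisfies $\|\Phi_{s,t}-\cE_{s,t}\|\le Cv_{s,t}^\theta$.

For the last assertion, let $s\le r<t$ be points of $\pi$ and let $r'$ be the successor of $r$. Then $F^\pi_{s,t}=F^\pi_{s,r}\circ F_{r,r'}\circ F^\pi_{r',t}$ lies within $C(v_{s,r}+v_{r+,t})^{1/q}$ of $F_{r,r+}$ in the supremum norm. So does $F_{s,t}$. Passing to the limit, we get
\[
|\Phi_{s,t}-F_{s,t}|_\infty\le C\min\big\{v_{s,t}^\theta,\ (v_{s,r}+v_{r+,t})^{1/q}\big\}\qquad(s\le r<t).
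\]
Fix $\eta>0$ and let the mesh tend to zero. By the second bound, the intervals containing one of the finitely many jumps of $v$ larger than $\eta$ contribute nothing in the limit. All other intervals eventually satisfy $v_{s,t}\le2\eta$. By the first bound they contribute at most $C\eta^{\theta-1}$ in total. Letting $\eta\downarrow0$ finishes the proof.
\end{proof}

\end{document}
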